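\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Infinitesimal generators of quadratic harnesses]{Infinitesimal generators of quadratic harnesses with $\sigma=0$\\ -- a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Weso\l{}owski and Zi\k{e}ba represented the infinitesimal generator of the quadratic harness $QH(\eta,\theta;0,\tau;q)$ as an integro-differential operator built from the orthogonality measure of explicit polynomials. We give a short proof of their theorem for the whole range of parameters, starting from the definition of the process. The slope of a chord of the trajectory defines an operator on martingales. One induction shows that this operator is bidiagonal on a suitable sequence of martingale polynomials. It follows that the difference quotient defining the generator is a single coefficient in a polynomial expansion, and the theorem is obtained by letting the two times coincide.

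\medskip
\noindent\underline{Key words}: quadratic harnesses, polynomial processes, infinitesimal generators, martingale polynomials, orthogonal polynomials

\section{Introduction and preliminaries}

Let $(X_t)_{t\ge0}$ be a real square-integrable Markov process with
\begin{equation}\label{cov}
\E X_t=0,\qquad \E X_sX_t=\min\{s,t\},\qquad s,t\ge0.
\end{equation}
Put $\cF_s=\sigma\{X_r:r\le s\}$ and $\cF_{s,u}=\sigma\{X_r:r\le s\text{ or }r\ge u\}$. For $s<u$, the line through $(s,X_s)$ and $(u,X_u)$ has slope and intercept
\[
\Delta_{s,u}=\frac{X_u-X_s}{u-s},\qquad \tD_{s,u}=X_s-s\Delta_{s,u}=X_u-u\Delta_{s,u}.
\]
Let $\eta,\theta\in\R$, $\tau\ge0$ and $q\le1$. The process is a quadratic harness $QH(\eta,\theta;0,\tau;q)$ if for all $0\le s<t<u$
\begin{align}
\E(X_t|\cF_{s,u})&=\tD_{s,u}+t\Delta_{s,u},\label{lin}\\
\var(X_t|\cF_{s,u})&=\frac{(u-t)(t-s)}{u-qs+\tau}\Big(1+\theta\Delta_{s,u}+\eta\tD_{s,u}+\tau\Delta_{s,u}^2-(1-q)\Delta_{s,u}\tD_{s,u}\Big).\label{var}
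\end{align}
This is the case $\sigma=0$ of the five-parameter family introduced in \cite{BMW07}. Our proof quotes only one result about these processes, \cite[Theorem 2.5]{BMW07}: \emph{conditions \eqref{cov}--\eqref{var} imply $\E|X_t|^r<\infty$ for all $r,t>0$.}

As in \cite{WZ}, we treat $(X_t)$ as a polynomial process. Thus its transition probabilities $\PP_{s,u}(x,\dd y)$ are taken in a version whose moments are polynomials in $x\in\supp(X_s)$. We need only the continuity of these moments in $x$. For a polynomial $f$ and $x\in\supp(X_t)$, the right and left infinitesimal generators are
\[
\mathbf A_t^+f(x)=\lim_{h\to0^+}\int_\R\frac{f(y)-f(x)}{h}\,\PP_{t,t+h}(x,\dd y),\qquad
\mathbf A_t^-f(x)=\lim_{h\to0^+}\int_\R\frac{f(y)-f(x)}{h}\,\PP_{t-h,t}(x,\dd y).
\]
The second is defined for $t>0$. If $x\notin\supp(X_{t-h})$, its integral is understood through the polynomial extension in $x$, as in \cite{BW15}; see Remark \ref{ext}. The proof will show that both limits exist and agree, and we write $\mathbf A_t$ for either of them.

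Integral formulas for $\mathbf A_t$ were first found in special cases, for instance for the $q$-Brownian motion in \cite{An}. Bryc and Weso\l{}owski treated $\eta=0$ in \cite{BW14} and $\tau=0$ in \cite{BW17} by means of associated polynomials, starting from known transition probabilities. In \cite{BW15} they reduced the general problem to a $q$-commutation equation in an algebra of polynomial sequences. Weso\l{}owski and Zi\k{e}ba \cite{WZ} solved this equation for $\sigma=0$. They build a solution from several auxiliary elements of the algebra and their inverses, identify it by a uniqueness theorem, compute its commutator with multiplication by $x$, and recover the generator from two operator series.

The proof below needs none of these four steps and no prior knowledge of the transition probabilities. We keep the $q$-commutation equation of \cite[Theorem 2.3]{BMW07} and \cite[Theorem 2.1]{BW15}, but derive it directly from \eqref{lin} and \eqref{var} for operators on martingales. In this form it requires neither infinite supports nor the existence of martingale polynomials. We then use it in a single induction. From \cite{BW14} we borrow the idea of looking at $(y-x)B_n(y)$, with $B_n$ as in \eqref{B} below. The idea of deducing positivity from the measures $h^{-1}(y-x)^2\PP_{t,t+h}(x,\dd y)$, which appear in \cite{BW14}, is taken from \cite{WZ}.

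Write $[n]=1+q+\dots+q^{n-1}$, with $[0]=0$ and $q^0=1$, and
\[
\alpha_t=\tau+(1-q)t,\qquad\beta_t=\eta\alpha_t,\qquad\gamma_t=\theta-\eta t.
\]
Define monic polynomials $B_n=B_n(y;x,t)$ in $y$ by $B_{-1}=0$, $B_0=1$ and, for $n\ge0$,
\begin{equation}\label{B}
\begin{split}
yB_n=B_{n+1}&+\Big(\big(\gamma_t+\beta_t([n+1]+[n])\big)[n+1]+xq^{n+1}\Big)B_n\\
&+\alpha_t\big(1+\eta\gamma_t[n]+\eta\beta_t[n]^2+x\eta q^n\big)[n+1][n]\,B_{n-1}.
\end{split}
\end{equation}
An orthogonality measure for $(B_n)$ is a probability measure $\nu$ with finite moments such that $\int B_mB_n\,\dd\nu=0$ for $m\ne n$. Its support may be finite. The result to be proved is \cite[Theorem 1.1]{WZ}.

\begin{theorem}\label{main}
Let $(X_t)_{t\ge0}$ be a $QH(\eta,\theta;0,\tau;q)$, and let $t\ge0$ and $x\in\supp(X_t)$. Then $1+\eta x\ge0$. If $1+\eta x>0$, the polynomials $(B_n(\cdot;x,t))_{n\ge0}$ have an orthogonality measure $\nu_{x,t}$, and for any such measure and every polynomial $f$
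\begin{equation}\label{gen}
\mathbf A_tf(x)=(1+\eta x)\int_\R\frac{\partial}{\partial x}\,\frac{f(y)-f(x)}{y-x}\;\nu_{x,t}(\dd y).
\end{equation}
If $1+\eta x=0$, then $\mathbf A_tf(x)=0$.
\end{theorem}

The last sentence is how \eqref{gen} is read in \cite{WZ} when its first factor vanishes. In that case $\nu_{x,t}$ need not exist; see Remark \ref{nonex}.

Section \ref{S2} introduces the operators on martingales, and Section \ref{S3} contains the induction. The theorem is deduced in Section \ref{S4}. Section \ref{S5} adds two comments on $\nu_{x,t}$.

\section{Space $\cM$ of martingales}\label{S2}

Let $\cM$ be the linear space of $(\cF_t)$-martingales $M=(M(t))_{t\ge0}$ such that each $M(t)$ is a function of $X_t$ and has finite moments of all orders. We identify modifications of a process. The constant martingale is denoted by $\mathbf 1$, and a number also stands for the corresponding multiple of the identity operator.

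\begin{lemma}\label{HT}
For $M\in\cM$ and $s\ge0$, the random variables
\begin{equation}\label{def}
(HM)(s)=\E\big(\Delta_{s,u}M(u)\,|\,\cF_s\big),\qquad (TM)(s)=\E\big(\tD_{s,u}M(u)\,|\,\cF_s\big)
\end{equation}
do not depend on $u>s$. They define linear operators $H,T:\cM\to\cM$, and
\begin{gather}
H\mathbf 1=0,\qquad (TM)(t)+t\,(HM)(t)=X_tM(t),\label{mult}\\
HT-qTH=1+\theta H+\eta T+\tau H^2.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s<t<u$. Write $\Delta=\Delta_{s,u}$, $\tD=\tD_{s,u}$ and $\xi=X_t-\tD-t\Delta$. Then
\begin{equation}\label{xi}
\Delta_{s,t}=\Delta+\frac{\xi}{t-s},\quad
\Delta_{t,u}=\Delta-\frac{\xi}{u-t},\quad
\tD_{s,t}=\tD-\frac{s\xi}{t-s},\quad
\tD_{t,u}=\tD+\frac{u\xi}{u-t}.
\end{equation}
By \eqref{lin}, $\E(\xi|\cF_{s,u})=0$. Since $M$ is a martingale and $M(u)$ is $\cF_{s,u}$-measurable,
\[
\E\big(\Delta_{s,t}M(t)|\cF_s\big)=\E\big(\Delta_{s,t}M(u)|\cF_s\big)=\E\big(\Delta_{s,u}M(u)|\cF_s\big)=\E\big(\Delta_{t,u}M(u)|\cF_s\big).
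\]
The first two equalities show that $(HM)(s)$ does not depend on $u$, and the third shows that $HM$ is a martingale. The variable $(HM)(s)$ is a function of $X_s$ by the Markov property, and it has all moments by H\"older's inequality. The same argument applies to $T$.

Next, \eqref{cov} gives $\E\big((H\mathbf 1)(s)^2\big)\le\E\Delta_{s,u}^2=1/(u-s)$ for every $u>s$, so $H\mathbf 1=0$. The second identity in \eqref{mult} follows from $\tD_{t,u}+t\Delta_{t,u}=X_t$.

Finally, put $V=\var(X_t|\cF_{s,u})/\big((u-t)(t-s)\big)$. By \eqref{xi} and \eqref{var},
\begin{align*}
\E\big(\Delta_{s,t}\tD_{t,u}-q\tD_{s,t}\Delta_{t,u}-\tau\Delta_{s,t}\Delta_{t,u}\,\big|\,\cF_{s,u}\big)
&=(\Delta\tD+uV)-q(\Delta\tD+sV)-\tau(\Delta^2-V)\\
&=1+\theta\Delta+\eta\tD.
\end{align*}
Multiply by $M(u)$ and condition on $\cF_s$. The right-hand side becomes $(M+\theta HM+\eta TM)(s)$. On the left-hand side,
\[
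\E\big(\Delta_{s,t}\tD_{t,u}M(u)|\cF_s\big)=\E\big(\Delta_{s,t}(TM)(t)|\cF_s\big)=(HTM)(s),
\]
and the other two products give $(THM)(s)$ and $(H^2M)(s)$ in the same way. This is \eqref{comm}.
\end{proof}

\section{Martingale polynomials as elements of $\cM$}\label{S3}

Fix $x\in\R$ and $s\ge0$, and write $\alpha,\beta,\gamma$ for $\alpha_s,\beta_s,\gamma_s$. In terms of the operator $F=T+sH$, identities \eqref{mult} and \eqref{comm} read
\begin{gather}
(FM)(t)=X_tM(t)-(t-s)(HM)(t),\label{F}\\
HF=qFH+1+\eta F+\gamma H+\alpha H^2.\label{HF}
\end{gather}
Let $d_n=xq^n+\gamma[n]+\beta[n]^2$. For $n\ge1$ we have $[n]=1+q[n-1]=[n-1]+q^{n-1}$. Hence $[n]^2=(1+q[n-1])[n-1]+q^{n-1}[n]$, and
\begin{equation}\label{d}
d_n=qd_{n-1}+\gamma+\beta[n-1]+\beta q^{n-1}[n].
\end{equation}
Define $M_n,N_n\in\cM$, $n\ge0$, by $M_0=\mathbf 1$ and
\begin{equation}\label{M}
M_{n+1}=(F-d_n)M_n-\alpha[n-1]HM_n,\qquad N_n=\eta M_{n+1}+(1+\eta d_n)M_n.
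\end{equation}
The symbol $[-1]$ only ever multiplies $HM_0=0$, so it may be given any value. The following theorem is the main computation of the paper.

\begin{theorem}\label{lower}
For every $n\ge0$ we have $HM_{n+1}=[n+1]N_n$.
\end{theorem}

\begin{proof}
By \eqref{M}, $(1+\eta F)M_n=N_n+\beta[n-1]HM_n$. Applying $H$ to the definition of $M_{n+1}$ and using \eqref{HF}, we therefore get
\begin{equation}\label{step}
HM_{n+1}=N_n+\big(G+\gamma+\beta[n-1]-d_n\big)HM_n,\qquad\text{where } G=qF+\alpha(1-[n-1])H.
\end{equation}
For $n=0$ this is the claim. Let $n\ge1$ and assume $HM_n=[n]N_{n-1}$. From \eqref{M} and $(1+q[k-1])HM_k=[k]HM_k$ we obtain
\[
GM_k=q(M_{k+1}+d_kM_k)+\alpha\big([k]-[n-1]\big)HM_k,\qquad k\ge0.
\]
The last term vanishes for $k=n-1$ and equals $\alpha q^{n-1}[n]N_{n-1}$ for $k=n$. Thus
\begin{align*}
GN_{n-1}&=q\eta(M_{n+1}+d_nM_n)+q(1+\eta d_{n-1})(M_n+d_{n-1}M_{n-1})+\beta q^{n-1}[n]N_{n-1}\\
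&=qN_n+\big(qd_{n-1}+\beta q^{n-1}[n]\big)N_{n-1}.
\end{align*}
By \eqref{d}, this says that $(G+\gamma+\beta[n-1]-d_n)N_{n-1}=qN_n$. Now \eqref{step} gives $HM_{n+1}=N_n+q[n]N_n=[n+1]N_n$.
\end{proof}

Inserting \eqref{F} and Theorem \ref{lower} into \eqref{M}, we see that $M_n(t)=Q_n(X_t;x,t,s)$, where the polynomials $Q_n=Q_n(y;x,t,s)$ are given by $Q_0=1$, $Q_1=y-x$ and
\begin{equation}\label{Q}
Q_{n+1}=(y-d_n)Q_n-\big(t-s+\alpha[n-1]\big)[n]\big(\eta Q_n+(1+\eta d_{n-1})Q_{n-1}\big),\qquad n\ge1.
\end{equation}
Each $Q_n$ is monic of degree $n$ in $y$, and its coefficients are polynomials in $(x,t,s)$. For $t=s$, after a shift of the index, \eqref{Q} becomes
\[
yQ_{n+1}=Q_{n+2}+\big(d_{n+1}+\beta[n][n+1]\big)Q_{n+1}+\alpha(1+\eta d_n)[n+1][n]\,Q_n,\qquad n\ge0.
\]
These are the coefficients of \eqref{B}, and the last term vanishes for $n=0$. Since $Q_1=y-x$, it follows that
\begin{equation}\label{QB}
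Q_{n+1}(y;x,s,s)=(y-x)B_n(y;x,s),\qquad n\ge0.
\end{equation}

\begin{corollary}\label{dual}
For $0\le s<u$, $x\in\supp(X_s)$ and $n\ge0$,
\begin{equation}\label{delta}
\int_\R\frac{y-x}{u-s}\,Q_n(y;x,u,s)\,\PP_{s,u}(x,\dd y)=
\begin{cases}1+\eta x,&n=1,\\ 0,&n\ne1.\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
Let $n\ge1$, and compute $(HM_n)(s)$ both from \eqref{def} and from Theorem \ref{lower}. For almost every $z$ with respect to the law of $X_s$, we get
\[
\int_\R\frac{y-z}{u-s}\,Q_n(y;x,u,s)\,\PP_{s,u}(z,\dd y)=[n]\big(\eta Q_n(z;x,s,s)+(1+\eta d_{n-1})Q_{n-1}(z;x,s,s)\big).
\]
For $n=0$ the same holds with $0$ on the right, because $H\mathbf 1=0$. Both sides are continuous in $z\in\supp(X_s)$, so we may take $z=x$. It remains to note that $d_0=x$ and that $Q_k(x;x,s,s)=0$ for $k\ge1$ by \eqref{QB}.
\end{proof}

\begin{remark}
The polynomials \eqref{Q} are known. They describe the transition probabilities in \cite{BW05} for $\eta=0$, in \cite{BMW08} for $\tau=0$, and in \cite[Appendix B]{WZ} for the parameters covered by the Askey--Wilson construction. For $x=s=0$ they are the martingale polynomials of \cite[Theorem 4.5]{BMW07}. When $\eta=0$, identity \eqref{QB} and the case $x=s=0$ of Theorem \ref{lower} appear in \cite[Section 2]{BW14}. None of these results was used above.
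\end{remark}

\section{Infinitesimal generator of $QH(\eta,\theta;0,\tau;q)$}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Given a polynomial $f$, expand its divided difference as a finite sum
\begin{equation}\label{exp}
\frac{f(y)-f(x)}{y-x}=\sum_{n\ge0}c_n(x,s,u)\,Q_n(y;x,u,s).
\end{equation}
The $c_n$ are polynomials in $(x,s,u)$, because the $Q_n$ are monic with polynomial coefficients. By Corollary \ref{dual}, for $0\le s<u$ and $x\in\supp(X_s)$,
\begin{equation}\label{exact}
\int_\R\frac{f(y)-f(x)}{u-s}\,\PP_{s,u}(x,\dd y)=(1+\eta x)\,c_1(x,s,u).
\end{equation}
The right-hand side is a polynomial, so both generators exist and equal $(1+\eta x)\,c_1(x,t,t)$.

Now put $s=u=t$ in \eqref{exp} and use \eqref{QB}. Evaluating at $y=x$ gives $c_0(x,t,t)=f'(x)$. Subtracting this term and dividing by $y-x$, we obtain
\[
\frac{\partial}{\partial x}\,\frac{f(y)-f(x)}{y-x}=\frac{f(y)-f(x)-f'(x)(y-x)}{(y-x)^2}=\sum_{n\ge0}c_{n+1}(x,t,t)\,B_n(y;x,t).
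\]
Let $\cL$ be the linear functional on polynomials in $y$ with $\cL B_0=1$ and $\cL B_n=0$ for $n\ge1$. We have shown that
\begin{equation}\label{L}
\mathbf A_tf(x)=(1+\eta x)\,\cL\left(\frac{f(y)-f(x)-f'(x)(y-x)}{(y-x)^2}\right).
\end{equation}
This settles the case $1+\eta x=0$. It also proves \eqref{gen} for any orthogonality measure of $(B_n)$, since integration against such a measure coincides with $\cL$.

It remains to produce an orthogonality measure. By \eqref{delta} with $n=1$, the nonnegative measure $h^{-1}(y-x)^2\,\PP_{t,t+h}(x,\dd y)$ has mass $1+\eta x$, so $1+\eta x\ge0$. Suppose $1+\eta x>0$ and consider the probability measures
\[
\mu_h(\dd y)=\frac{(y-x)^2}{h(1+\eta x)}\,\PP_{t,t+h}(x,\dd y),\qquad h>0.
\]
Formula \eqref{L} for $f(y)=(y-x)^2y^k$ says that $\int y^k\mu_h(\dd y)\to\cL(y^k)$ as $h\to0^+$, for every $k\ge0$. In particular, each even moment is bounded along the sequence $(\mu_{1/j})_{j\ge1}$. This sequence is therefore tight, and every polynomial is uniformly integrable with respect to it. A weak limit $\nu_{x,t}$ of a subsequence is thus a probability measure with $\int p\,\dd\nu_{x,t}=\cL p$ for all polynomials $p$. For $k<n$, recurrence \eqref{B} shows that $y^kB_n$ is a linear combination of $B_{n-k},\dots,B_{n+k}$, so $\cL(y^kB_n)=0$. Hence $\nu_{x,t}$ is an orthogonality measure for $(B_n)$.
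\end{proof}

\begin{remark}\label{ext}
The right-hand side of \eqref{exact} is the polynomial extension meant in the definition of $\mathbf A_t^-$. If $\supp(X_s)$ is infinite, there is no other. In all cases it agrees with the extension used in \cite{BW15,WZ}. There the transition operators are linear maps $P_{s,u}=P_{0,s}^{-1}P_{0,u}$ on polynomials, fixing $1$ and $y$, with $P_{0,t}\mathbb F=(\mathbb F+t\mathbb X)P_{0,t}$. Here $\mathbb F$ is multiplication by the variable, and $(\mathbb X,\mathbb F)$ satisfies \eqref{comm} in place of $(H,T)$. Replace $\cM$ by the space of families $(P_{0,t}^{-1}p)_{t\ge0}$, where $p$ is a polynomial, and let $H$ and $T$ act on $p$ as $\mathbb X$ and $\mathbb F$. Then \eqref{def}--\eqref{comm} hold as identities between polynomials, and the same argument gives \eqref{exact} and \eqref{L} for all real $x$.
\end{remark}

\section{Remarks on the measure $\nu_{x,t}$}\label{S5}

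\begin{remark}\label{nonex}
The case $1+\eta x=0$ has to be stated separately. Take $\eta=1$, $\theta=\tau=0$, $0<q<1$ and $t>(1-q)/q$. This bi-Poisson process exists, and $x=-1$ is an atom of $X_t$; see \cite{BMW08} or \cite[Appendix B]{WZ}. By \eqref{B},
\[
\cL(B_1^2)=(1-q^2)\,t\,(1-q-qt)<0,
\]
so the polynomials $B_n(\cdot;-1,t)$ have no orthogonality measure.
\end{remark}

\begin{remark}
Let $-1\le q<1$ and $1+\eta x>0$. The coefficients in \eqref{B} are then bounded in $n$, so $|\cL(y^k)|\le C^k$ for some $C$. Hence $\nu_{x,t}$ is compactly supported and unique, and $\mu_h$ converges weakly to $\nu_{x,t}$ as $h\to0^+$. In \cite{BW14} and \cite[Section 4]{WZ}, this convergence and Taylor's formula extend \eqref{gen} to bounded functions with a bounded continuous second derivative. A description of $\nu_{x,t}$ within the Askey--Wilson scheme is given in \cite[Section 5]{WZ}.
\end{remark}

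\end{document}
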